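\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\Bru}{\mathrm{Bru}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Quat}{\mathrm{Quat}}
\newcommand{\Up}{\mathrm{Up}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Spaces of locally convex curves on $\Sp^n$\\ with prescribed monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A curve $\gamma:\R\to\Sp^n$ is locally convex if $\det(\gamma,\gamma',\dots,\gamma^{(n)})>0$, and it has monodromy $M\in\mathrm{GL}^+_{n+1}$ if $\gamma(t+1)$ is a positive multiple of $M\gamma(t)$. The lifted Frenet frames of such curves form a subspace of a twisted loop space of $\Spin_{n+1}$. Alves and Saldanha showed that this inclusion is not a homotopy equivalence when $n=3$ and $M=-I$. We decide the question for every $n\ge2$ and every $M$: the inclusion is a homotopy equivalence if and only if $M$ has both a positive and a negative eigenvalue of odd multiplicity. In all other cases the number of extra homology generators up to degree $m$ has order $m^{\lceil n/2\rceil}$. For orthogonal monodromy we also compute the integral homology of the space of curves modulo rotations: there is one extra generator for each frequency vector of a helix with that monodromy, in an explicit degree.
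\end{abstract}

\section{Introduction}

A curve $\gamma$ in $\Sp^n$, $n\ge2$, is \emph{locally convex} if $\det(\gamma,\gamma',\dots,\gamma^{(n)})>0$ everywhere. Put $N=n+1$, $r=\lfloor N/2\rfloor$ and $K=\Spin_N$. The Frenet frame of $\gamma$ lifts to a path $\Gamma$ in $K$, which we also call locally convex. Let $\Omega(x,y)$ be the space of continuous paths $[0,1]\to K$ from $x$ to $y$, and let $\LL(x,y)$ be the subspace of locally convex ones.

For $n=3$ and $z=(\mp1,\pm1)\in\Sp^3\times\Sp^3$, Alves and Saldanha \cite{AS} proved that $\LL(1,z)\subset\Omega(1,z)$ is not a homotopy equivalence, by finding an extra cohomology class in every fourth degree. These are the curves with $\gamma(t+1)=-\gamma(t)$. We replace $-I$ by any matrix of positive determinant, in any dimension, and determine exactly when their conclusion holds.

Let $\Pi:G\to\mathrm{GL}_N^+(\R)$ be the universal cover, so that $K\subset G$. The group $G$ acts on $K$: the frame $g\cdot x$ is obtained from $gx$ by the Gram--Schmidt process. This action preserves local convexity.

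\begin{definition}
For $g\in G$, let $\Omega[g]$ be the space of continuous $\Gamma:\R\to K$ with $\Gamma(t+1)=g\cdot\Gamma(t)$, and let $\LL[g]$ be the subspace of locally convex curves.
\end{definition}

The space $\Omega[g]$ always has the homotopy type of $K\times\Omega K$. For $z$ in the center of $K$ we have $\LL[z]=K\times\LL(1,z)$ and $\Omega[z]=K\times\Omega(1,z)$.

\begin{Main}\label{A}
Let $n\ge2$, $g\in G$ and $M=\Pi(g)$. The inclusion $\LL[g]\subset\Omega[g]$ is a homotopy equivalence if and only if $M$ has both a positive and a negative eigenvalue of odd algebraic multiplicity. If this condition fails, then
\[ H_j(\LL[g];\Z)\cong H_j(\Omega[g];\Z)\oplus X_j,\qquad
C^{-1}m^r\le\sum_{j\le m}\rk X_j\le Cm^r \]
for some $C>0$ and all large $m$.
\end{Main}

The condition says that the characteristic polynomial changes sign on both half-lines. It holds for $\mathrm{diag}(-1,-2,1)$, and it never holds for an orthogonal matrix.

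For orthogonal monodromy we obtain an exact formula. Let $z\in K$ have centralizer $K_z$. The quotient of $\LL[z]$ by the free action of $K_z$ is the space $\LL\langle z\rangle$ of locally convex curves which start at $1$ and end at a conjugate of $z$. Define $\Omega\langle z\rangle$ likewise. A \emph{frequency vector} is a real vector $\mu=(\mu_1>\dots>\mu_r>0)$. The helix $(c_1e^{2\pi i\mu_1t},\dots,c_re^{2\pi i\mu_rt})$, with a positive constant last coordinate if $n$ is even, is locally convex. Its monodromy $h(\mu)\in K$ is the product of the lifted rotations by $2\pi\mu_j$ in the planes $\langle e_{2j-1},e_{2j}\rangle$. Set $\mu_{r+1}=0$ for even $n$ and $\mu_{r+1}=-\mu_r$ for odd $n$.

\begin{Main}\label{B}
Let $n\ge2$ and $z\in K$. Then $H_*(\LL\langle z\rangle;\Z)$ is the direct sum of $H_*(\Omega\langle z\rangle;\Z)$ and a free abelian group with one generator for each frequency vector $\mu$ such that $h(\mu)$ is conjugate to $z$. This generator has degree
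\[ \ind(\mu)=2\sum_{j=1}^r\big(\lceil2\mu_j\rceil-\lceil\mu_j-\mu_{j+1}\rceil\big)-(\dim K_z-r). \]
\end{Main}

For $n=3$ and central $z$ we get $\ind(\mu)=2(\mu_1+\mu_2-2)$. The lower bounds $3$ and $4$ in the main theorem of \cite{AS} become the exact values $3$ and $5$, in agreement with \cite{AGS}. If instead $\Pi(z)=\mathrm{diag}(-1,-1,1,1)$, there are $k$ extra generators in degree $2k$, although $\LL(1,z)$ has none.

The subject begins with Little's count of the components for closed curves on $\Sp^2$ \cite{Lit}, extended to all $n$ by M.~Shapiro \cite{Sha}. Curves with arbitrary monodromy arise in the classification of the symplectic leaves of the Gelfand--Dickey bracket \cite{KO}, and Khesin and B.~Shapiro \cite{KS} counted their components for $n=2$. Work on the higher topology has concerned fixed end frames. Saldanha and B.~Shapiro \cite{SS} reduced that problem to finitely many spaces for each $n$. Their homotopy types were found by Saldanha \cite{Sal} for $n=2$ and by Alves, Goulart and Saldanha \cite{AGS} for $n=3$. For all $n$, Goulart and Saldanha \cite{GS3} showed that only central final frames can give extra topology, and conjectured that they always do. Their theorem is our main input, and their conjecture follows from Proposition~\ref{central}, an intermediate step.

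Section~\ref{s2} contains the algebra of Bruhat cells. In Section~\ref{s3} we assemble the extra homology of all the spaces $\LL(x,y)$ into a complex of sheaves on $K\times K$, and in Section~\ref{s4} we integrate it over Bruhat cells. Theorem~\ref{B} is proved in Section~\ref{s5} and Theorem~\ref{A} in Section~\ref{s6}. For non-orthogonal monodromies with extra homology we determine the growth of the Betti numbers, but not their individual values.

\section{Algebraic preliminaries}\label{s2}

We first recall the Bruhat decomposition of $K$, following \cite{GS1}, and then prove an identity about shuffles.

\subsection{Bruhat cells and labels}

Let $\Up\subset G$ be the connected lift of the group of upper triangular matrices with positive diagonal. Then $K=G/\Up$, and the Bruhat cells are the orbits $\Bru_x=\Up\cdot x$. Let $\Quat\subset K$ consist of the elements with diagonal matrix. Right multiplication by $\Quat$ commutes with the action of $G$, and multiplication by $\Quat$ on either side permutes the cells. The groups $K$ and $\Quat$ have the same center $Z$, formed by the elements over $\pm I$.

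Put $\mathfrak a_i=e_{i+1}e_i^\top-e_ie_{i+1}^\top$, $\alpha_i(\theta)=\exp(\theta\mathfrak a_i)$, $\acute a_i=\alpha_i(\pi/2)$ and $\grave a_i=\acute a_i^{-1}$. Let $w=a_{i_1}\cdots a_{i_\ell}$ be a reduced word in the transpositions $a_i=(i\ i{+}1)$, so that $\ell=\ell(w)$. Set
\[ \acute w=\acute a_{i_1}\cdots\acute a_{i_\ell},\qquad \grave w=\grave a_{i_1}\cdots\grave a_{i_\ell},\qquad \hat w=\acute w\grave w^{-1}\in\Quat. \]
Permutations are composed as functions, so $\Pi(\acute w)e_i=\pm e_{w(i)}$. The longest permutation is $\eta$, and $\hat\eta\in Z$.

\begin{fact}[\cite{GS1}]\label{cells}
The maps $\theta\mapsto\alpha_{i_1}(\theta_1)\cdots\alpha_{i_\ell}(\theta_\ell)$ and $\theta\mapsto\alpha_{i_1}(-\theta_1)\cdots\alpha_{i_\ell}(-\theta_\ell)$ are diffeomorphisms from $(0,\pi)^\ell$ onto $\Bru_{\acute w}$ and $\Bru_{\grave w}$. The cells $q\Bru_{\grave w}$, with $q\in\Quat$ and $w\in S_N$, partition $K$. If a locally convex curve is in $q\Bru_{\grave w}$ at some time, it is in the open cell $q\Bru_{\grave\eta}$ just before that time.
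\end{fact}

If $x\in q\Bru_{\grave w}$, we call $\zeta(x)=q$ the \emph{label} of $x$. It encodes the chopping operation of \cite{SS}. Writing $b_j=\hat a_{2j-1}$, we have
\begin{equation}\label{torus}
\zeta(h(\mu))=\prod_j b_j^{\lceil2\mu_j\rceil},\qquad\text{where } h(\mu)=\prod_j\alpha_{2j-1}(2\pi\mu_j),\quad\mu\in\R^r.
\end{equation}
We write $T=h(\R^r)$.

Conjugation by $\mathrm{diag}((-1)^i)$ exchanges $\Pi(\acute w)$ and $\Pi(\grave w)$. Hence
\begin{equation}\label{signs}
\Pi(\hat w)e_{w(i)}=(-1)^{i+w(i)}e_{w(i)}.
\end{equation}
If $\ell(wv)=\ell(w)+\ell(v)$, then $\widehat{wv}=\acute w\hat v\grave w^{-1}$. Together with $\acute a_i\hat a_{i\pm1}\acute a_i=\hat a_{i\pm1}$, this gives the following values, up to a shift of all indices:
\begin{equation}\label{hats}
\begin{array}{c|ccc}
w&a_k\cdots a_2a_1&a_1a_2\cdots a_k&a_2a_1a_3a_2\\ \hline
\hat w&\hat a_1\hat a_3\hat a_5\cdots&\hat a_k\hat a_{k-2}\hat a_{k-4}\cdots&-1
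\end{array}
\end{equation}
In the first two columns the indices stay between $1$ and $k$.

\subsection{Shuffles}

Split $\R^N$ into \emph{blocks} of consecutive coordinates. Let $K'\subset K$ be the group of block diagonal elements, and let $U\subset\Up$ be the group with identity diagonal blocks. A \emph{shuffle} is a permutation $w$ such that $w^{-1}$ increases on each block. The Schubert decomposition gives
\begin{equation}\label{schubert}
K=\bigsqcup_{w\text{ shuffle}}K'\Bru_{\acute w},\qquad K'\Bru_{\acute w}\cong K'\times\Bru_{\acute w}.
\end{equation}
The sets $u\Bru_{\acute w}$, $u\in K'$, are the orbits of $U$. The boundary of a stratum involves only shorter shuffles. All this also applies inside one block of a coarser splitting.

For two blocks $A,B$, a shuffle is a word in $A$ and $B$: the $i$-th letter names the block of $w(i)$. Call it \emph{admissible} if all its runs, except possibly the first and the last, have even length. If $w$ is not admissible, then by \eqref{signs} there is an $i$, with $i$ and $i+1$ in the same block, such that $\hat w$ \emph{reverses} $\alpha_i$. By this we mean $\hat w\alpha_i(\theta)\hat w^{-1}=\alpha_i(-\theta)$.

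We use power series in $t$ over the group ring of the abelian group generated by the $b_j$. In this ring the group element $-1=b_j^2$ is written $\epsilon$. Put $p=\epsilon t^4$ and $(p)_m=\prod_{j=1}^m(1-p^j)$. Let $A$ be a block starting at an odd coordinate. If $A$ has size $2m$, let $\omega_A$ be the product of its $b_j$ and put
\[ f_A=\omega_At^{2m},\qquad P_A=\frac{1+f_A}{(p)_m}=\frac1{(p)_{m-1}(1-f_A)}. \]
Here we used $f_A^2=p^m$. If $A$ has size $2m+1$, put $P_A=1/(p)_m$. In particular $P_{\R^N}=\prod_{j=1}^r(1-z_jt^{2d_j})^{-1}$, where
\[ (z_j,d_j)=(\epsilon^j,2j),\quad\text{except that}\quad(z_r,d_r)=(\omega_{\R^N},r)\text{ for even }N. \]
The elements $z_j$ generate $Z$.

\begin{lemma}\label{shuffles}
If $A$ starts at an odd coordinate and has even size, then
\[ \sum_{w\text{ admissible}}\hat w\,t^{\ell(w)}=P_AP_B/P_{A\oplus B}. \]
\end{lemma}

\begin{proof}
Let $A$ have size $2m$, and let $W$ stand for any word made of syllables $AA$ and $BB$. By \eqref{hats}, changing a subword $AABB$ into $BBAA$ multiplies $\hat wt^{\ell(w)}$ by $p$.

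If $B$ has size $2l+1$, the admissible words are $WB$ and $BW$. By \eqref{hats} the sum is $(1+f_A)\binom{m+l}{m}_p$, as claimed. If $B$ has size $2l$, they are $W$, $BWB$ and $AWA$, and the sum is
\[ \binom{m+l}{m}_p+f_A\binom{m+l-1}{m}_p+f_B\binom{m+l-1}{l}_p. \]
Since $f_A^2=p^m$ and $f_B^2=p^l$, this equals
\[ \frac{(p)_{m+l-1}}{(p)_m(p)_l}(1-f_Af_B)(1+f_A)(1+f_B).\qedhere \]
\end{proof}

\section{Spaces of curves}\label{s3}

In this section we state the known results we use and study how the homology of $\LL(x,y)$ varies with $x$ and $y$.

\subsection{Known results}

A path $\Gamma$ is locally convex when $\Gamma^{-1}\Gamma'=\sum\kappa_i\mathfrak a_i$ with all $\kappa_i>0$. We work with the Hilbert manifolds of $H^1$ curves of \cite[Section 2.2]{GS2}, in which curves can be concatenated. As explained there, the choice of regularity does not affect the homotopy type. The endpoint map is a submersion. Hence the endpoints of a compact family of curves can be moved continuously by any small prescribed amounts, leaving a curve unchanged when its endpoints are not moved. In particular this map is a Serre microfibration. Since the spaces in Theorem~\ref{A} are metrizable manifolds, it suffices to prove weak equivalences.

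A curve is \emph{convex} if no hyperplane meets the interior of $\gamma$ more than $n$ times, counted with multiplicity. Subarcs of convex curves are convex, and non-convexity is an open condition.

\begin{fact}\label{known}
\begin{enumerate}
\item[(a)] \emph{(\cite{Sha,Ani}; see \cite{GS2}.)} The convex curves in $\LL(x,y)$ form a contractible component if $\zeta(x^{-1}y)=\hat\eta$, and do not exist otherwise. The non-convex curves form exactly one component.
\item[(b)] \emph{(\cite[Theorem 2]{GS3}.)} Each component of $\LL(x,y)$ is simply connected.
\item[(c)] \emph{(\cite[Corollary 1.1]{GS3}.)} For $q\in\Quat\setminus Z$, the inclusion $\LL(1,q)\subset\Omega(1,q)$ is a homotopy equivalence.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorem 1.3]{Rap}}]\label{micro}
A map from a Serre microfibration to a Serre fibration over the same base is $k$-connected ($k\ge1$) if it is $k$-connected on every fiber.
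\end{fact}

\begin{fact}[{\cite[Sections 3.3 and 6.2]{Vol}}]\label{sheaf}
Let $\pi:E\to S$ be, locally on $E$, a projection whose fiber is a ball in a Banach space. There is a complex of sheaves $\pi_\sharp\Z$ on $S$, functorial in $E$, whose stalks compute the homology of the fibers. It commutes with base change and takes fiber products to tensor products. If $S$ is an oriented $d$-manifold, then $H_c^{d-j}(S;\pi_\sharp\Z)=H_j(E)$.
\end{fact}

For finite-dimensional fibers, $\pi_\sharp\Z=R\pi_!\pi^!\Z$, and the last assertion is Poincar\'e duality.

We write pullbacks of complexes by substituting variables. The symbol $\int_{s\in S}$ denotes the derived direct image with compact supports along $s$, the other variables being parameters. Such integrals may be iterated in any order, and an open-closed decomposition gives an exact triangle. Call an integral \emph{even} if its cohomology is free and lies in even degrees. If all the strata of a finite filtration by closed sets have even integrals, then the cohomology of the whole space is the direct sum of those of the strata, and restriction to any closed union of strata is onto.

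\subsection{The complex of extra homology}

\begin{lemma}\label{push}
Let $\mathfrak c_1,\dots,\mathfrak c_\ell$ be nonnegative combinations of the $\mathfrak a_i$, and put $y_\theta=y\exp(-\theta_1\mathfrak c_1)\cdots\exp(-\theta_\ell\mathfrak c_\ell)$. Consider the space of pairs $(\theta,\Gamma)$ with $\theta\in[0,b)^\ell$ and $\Gamma\in\LL(x,y_\theta)$. The inclusions of its subspaces $\{\theta\in(0,b)^\ell\}$ and $\{\theta=0\}$ are weak equivalences.
\end{lemma}

\begin{proof}
A small motion of the endpoints pushes a compact family into the first subspace and preserves that subspace. For the second, decrease $\theta_\ell$ to zero, then $\theta_{\ell-1}$, and so on. The point $y_\theta$ follows an arc with all $\kappa_i\ge0$. Add a small constant to all the $\kappa_i$ of this arc, and append the resulting locally convex arc progressively to $\Gamma$. The error in the endpoint is uniformly small and vanishes when nothing has been appended. On a compact family we compensate for it by moving the endpoint of $\Gamma$. This deforms the family into $\{\theta=0\}$, relative to that subspace.
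\end{proof}

Apply Fact~\ref{sheaf} to the endpoint maps of locally convex paths and of continuous paths. We obtain a morphism $\mathcal F\to\mathcal F^\Omega$ of complexes on $K\times K$, where $\mathcal F^\Omega$ has constant cohomology sheaves. Complete it to a triangle $\E\to\mathcal F\to\mathcal F^\Omega$ and put $\E_j=\mathcal H^{-j}(\E)$. The stalk of $\E_j$ at $(x,y)$ is $H_{j+1}(\Omega(x,y),\LL(x,y))$, which vanishes for $j<0$.

By base change, $\E(g\cdot x,g\cdot y)\cong\E(x,y)$ on $G\times K\times K$. We abbreviate $\E(y)=\E(1,y)$. The sheaves $\E_j(y)$ are constant on Bruhat cells. Let $E_j(q)$ be the stalk at $q\in\Quat$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] The stalk of $\E_j$ at $(x,y)$ is isomorphic to $E_j(\zeta(x^{-1}y))$. If this label is not central, the stalk vanishes and $\LL(x,y)\subset\Omega(x,y)$ is a homotopy equivalence.
\item[(b)] Along a line $\theta\mapsto(x,y\alpha_i(\theta))$, the sheaf $\E_j$ is a direct sum of constant sheaves on disjoint intervals $(a,a+\pi]$. Along a line $\theta\mapsto(x\alpha_i(\theta),y)$ the same holds with intervals $[a,a+\pi)$. The endpoints occur where the dimension of the Bruhat cell drops.
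\item[(c)] With $x,y$ as parameters,
\[ \int_{v\in\Bru_{\acute w}}\E(xv,y)\cong\E(x,y)[-\ell(w)]\cong\int_{v\in\Bru_{\grave w}}\E(x,yv). \]
The same holds for each $\E_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak c$ be a nonnegative combination of the $\mathfrak a_i$ and let $a<b<b'$. Consider curves from $x$ to $y\exp(\theta\mathfrak c)$. By Lemma~\ref{push}, enlarging the range of $\theta$ from $(b,b')$ to $(a,b')$ is a weak equivalence. Fact~\ref{sheaf}, and the same argument at the initial point, give
\begin{equation}\label{half}
\int_{\theta\in(a,b]}\E(x,y\exp(\theta\mathfrak c))=0=\int_{\theta\in[a,b)}\E(x\exp(\theta\mathfrak c),y).
\end{equation}
So if the sheaves $\E_j$ are constant on the interior of such a half-open arc, they are constant on the whole arc.

Take $\mathfrak c=\sum\mathfrak a_i$. By Fact~\ref{cells}, the stalk at any point with label $q$ is the stalk on $q\Bru_{\grave\eta}$. Now (a) follows from Fact~\ref{known} and Whitehead's theorem.

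A line as in (b) changes Bruhat cell only at points spaced $\pi$ apart. The labels of two consecutive such points differ by a conjugate of $\hat a_i^{\pm1}$, which is not central because $N\ge3$. Hence $\E_j$ vanishes on at least one of any two consecutive half-open intervals. This proves (b).

For (c), integrate successively over $\theta_\ell,\dots,\theta_1\in(0,\pi)$. At each step the integral over $[0,\pi)$ vanishes, by \eqref{half} or by (b).
\end{proof}

\subsection{Adding spirals}

Fix a curve in $\LL(1,1)$ which passes through some $q\in\Quat\setminus Z$, and call it the \emph{spiral}. Let $\sigma$ be the operation which attaches a left translate of the spiral at the start of a path. Operations of this kind are used in \cite{Sal,AS,MS}. Inserting the spiral at another time gives a homotopic map.

\begin{lemma}\label{split}
Let $S$ be a closed oriented $d$-manifold and $\phi:S\to K\times K$ a map. Let $\LL_\phi\subset\Omega_\phi$ be the pullbacks of the two spaces of paths. Then
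\[ H_j(\LL_\phi)\cong H_j(\Omega_\phi)\oplus X_j,\qquad X_j=H^{d-j}(S;\phi^*\E), \]
where $X_j$ is the kernel of $H_j(\LL_\phi)\to H_j(\Omega_\phi)$. Moreover $\sigma^{d+1}=0$ on $X_j$.
\end{lemma}

\begin{proof}
On paths from $x$ to $y$, the map $\sigma$ factors through paths from $xq$ to $y$. One of the two labels is not central, so $\sigma=0$ on each $\E_j$. Hence $\sigma^{d+1}=0$ on $X_j$. On $H_*(\Omega_\phi)$ the map $\sigma$ is the identity, since $K$ is simply connected. The connecting maps $H_{j+1}(\Omega_\phi)\to X_j$ therefore vanish, and $\sigma^{d+1}$ splits the resulting short exact sequences.
\end{proof}

\section{Integration over Bruhat cells}\label{s4}

We prove two lemmas which evaluate integrals of $\E$, and then compute its stalks.

\subsection{Two lemmas}

The first lemma is modeled on parabolic restriction of character sheaves \cite{Lus}.

\begin{lemma}\label{lang}
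Let $w$ be a shuffle and let $y\in G$ be block upper triangular. Assume one of the following:
\begin{enumerate}
\item[(i)] no two diagonal blocks of $y$ have a common complex eigenvalue;
\item[(ii)] there are two blocks, the first has size $2$ and no real eigenvalue, and $w(1)=1$.
\end{enumerate}
Then, with $y$ as a parameter,
\[ \int_{v\in\Bru_{\acute w}}\E(v,y\cdot v)\cong\E(y\cdot\hat w)[-\ell(w)]. \]
The same holds inside one block of a coarser splitting for which $y$ is block diagonal.
\end{lemma}

\begin{proof}
Let $J$ be the left side, put $\ell=\ell(w)$, and let $I=\int_{y'\in Uy}\int_v\E(v,y'\cdot v)$. We first show that $I\cong J[-\dim U]$.

In case (i), $u\mapsto u^{-1}yu$ is a diffeomorphism $U\to Uy$, because $\mathrm{Ad}\,y-1$ is invertible on the Lie algebra of $U$. Use equivariance and replace $u\cdot v$ by $v$.

In case (ii), $U=\mathrm{Hom}(\R^{N-2},\R^2)$. Let $U_1$ consist of the maps into $\R e_1$. Since $ye_1\notin\R e_1$, each $y'$ is uniquely $uyu'$ with $u,u'\in U_1$. The group $U_1$ fixes every frame $v$ with first vector $e_1$. So $\E(v,y'\cdot v)\cong\E(v,y\cdot v)$ for such frames, and the claim follows.

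Now write $y'=yu$. The map $(u,v)\mapsto(v,u\cdot v)$ is a trivial bundle over $\Bru_{\acute w}\times\Bru_{\acute w}$ with fiber $\R^{\dim U-\ell}$. Hence $J\cong\int_{v,v'}\E(v,y\cdot v')[\ell]$. Apply Lemma~\ref{basic}(c) to $v$, and then to $v'\in\Bru_{\acute w}=\hat w\Bru_{\grave w}$:
\[ J\cong\int_{v'}\E(y^{-1}\cdot1,v')\cong\E(y^{-1}\cdot1,\hat w)[-\ell].\qedhere \]
\end{proof}

The second lemma will remove the shuffles which are not admissible. It plays the role that the matching of permutations which are not parity alternating plays in \cite{GS3}.

\begin{lemma}\label{cancel}
Let $\varphi_\theta$ be a flow on a compact manifold $Y$ and $\mathcal G$ a sheaf on $Y\times\R$. Suppose that along all the lines $\theta\mapsto(y,\theta)$ and $\theta\mapsto(\varphi_\theta y,-\theta)$ it is a direct sum of constant sheaves on disjoint intervals $[a,a+\pi)$. Then $\int_{y\in Y}\mathcal G(y,0)=0$.
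\end{lemma}

\begin{proof}
Integration along the first family shows that the integrals over $Y\times\R$ and $Y\times(-\infty,0)$ vanish. The second family does the same for $Y\times(0,\infty)$.
\end{proof}

\subsection{Central final frames}

\begin{proposition}\label{central}
The groups $E_j(c)$, $c\in Z$, are free, and
\[ \sum_{c\in Z}\sum_j\rk E_j(c)\,t^jc=\prod_{j=1}^r\frac{z_j}{1-z_jt^{2d_j-2}}. \]
In particular all the stalks of $\E$ are even.
\end{proposition}

\begin{proof}
We imitate the Wang sequence. Let $K_k=\Spin_k\subset K$ and $\mathcal D(x)=\E_0(x,\hat\eta)$. By Fact~\ref{known}(a), the stalk $\mathcal D(x)$ is $\Z$ if $\zeta(x^{-1})=1$ and zero otherwise. For $q\in\Quat$ commuting with $K_k$, put
\[ I_k(q)=\int_{x\in K_k}\mathcal D(x)\otimes\E(xq). \]
Since $K_1=\{\pm1\}$, the complex $I_1(q)$ is the stalk $\E(q)$.

\emph{Step 1: $I_N(c)$ is $\Z[-\dim K]$ for $c=1$ and vanishes for the other $c\in Z$.} We have $I_N(c)=\int_x\E(1,x)\otimes\E_0(x,c\hat\eta)$. By Lemma~\ref{basic}(b), $\E_0$ integrates to zero over the circles $x\alpha_1(\R)$, so we may replace $\E$ by $\mathcal F$. By Fact~\ref{known}(a), $\E_0$ is the complex of Fact~\ref{sheaf} for locally convex curves relative to non-convex ones. Cutting curves at time $1/2$, we get
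\[ H^{\dim K-i}(I_N(c))=H_i(\LL(1,c\hat\eta),\mathcal V_{1/2}), \]
where $\mathcal V_s$ is the open set of curves which are not convex on $[s,1]$. The inclusions among the $\mathcal V_s$, $0<s<1$, are homotopy equivalences by reparametrization. Their union is the non-convex component. So the right side is the homology of the convex component.

\emph{Step 2: reduction of $k$.} Apply \eqref{schubert} to $K_k$ with blocks of sizes $k-1$ and $1$. Both $\mathcal D(x)$ and $\E(xq)$ are constant along the orbits $u\Bru_{\acute w}$ of $U$. Lemma~\ref{basic}(c) identifies their values there with $\mathcal D(u)$ and $\E(u\hat wq)$, with $u$ as a parameter. Also $\mathcal D$ vanishes on $K'\setminus K_{k-1}$. The stratum of $w$ thus contributes
\[ \int_{u\in K_{k-1}}\mathcal D(u)\otimes\E(u\hat wq)[-\ell(w)]. \]
If $w$ is not admissible, $\hat wq$ reverses some $\alpha_i$ in $K_{k-1}$. The integral then vanishes by Lemma~\ref{cancel}, applied to $\varphi_\theta u=u\alpha_i(\theta)$ and the sheaves $\mathcal D(u)\otimes\E_j(u\alpha_i(\theta)\hat wq)$. Two strata remain, and they contribute $I_{k-1}(q)$ and $I_{k-1}(b_1\cdots b_{\lfloor k/2\rfloor}q)[1-k]$.

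For $k=2j+1$ and $q=c\in Z$, apply this twice. Two of the four terms are shifts of $I_{k-2}(b_1\cdots b_jc)$. They vanish, because all the labels involved have opposite entries in positions $2j$ and $2j+1$. If $N$ is even and $k=N$, apply it once. With $k_j=\min(2j+1,N)$ we obtain, for $1\le j\le r$, triangles
\[ I_{k_{j-1}}(z_jc)[1-2d_j]\to I_{k_j}(c)\to I_{k_{j-1}}(c). \]

\emph{Step 3: descending induction.} Let $R^j_i(c)$ be the cohomology of $I_{k_j}(c)$ in degree $\dim K_{k_j}-i$. It vanishes for $i<0$. Since $\dim K_{k_j}-\dim K_{k_{j-1}}=2d_j-1$, the triangles give exact sequences
\[ R^j_{i+1}(c)\to R^{j-1}_{i+2-2d_j}(c)\to R^{j-1}_i(z_jc)\to R^j_i(c)\to R^{j-1}_{i+1-2d_j}(c). \]
Suppose $R^j$ is free and lies in even degrees, as it does for $j=r$ by Step 1. Since $d_j\ge2$, induction on $i$ shows that $R^{j-1}_i=0$ for odd $i$. For even $i$ the middle three terms then form a short exact sequence. Hence $R^{j-1}$ is free, and its generating function is that of $R^j$ times $z_j/(1-z_jt^{2d_j-2})$. Finally, $R^0_i(c)=E_i(c)$.
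\end{proof}

\section{The spaces $\LL\langle z\rangle$}\label{s5}

Let $C$ be the conjugacy class of $z\in K$. It is simply connected, because $K_z$ is connected. By Lemma~\ref{split}, the extra homology of $\LL\langle z\rangle$ in degree $j$ is $H^{\dim C-j}(C;\E)$. We compute it by decomposing $C$.

\subsection{Decomposition of a conjugacy class}\label{s51}

By an \emph{eigenspace} of $z$ we mean the real subspace belonging to $1$, to $-1$, or to a pair of conjugate eigenvalues. Conjugate $z$ into $T$ so that the eigenspaces are blocks, with the odd-dimensional one last if there is one.

Given a splitting into $z$-invariant blocks, let $Y\subset C$ consist of the block diagonal elements which have the same characteristic polynomial as $z$ on each block. Start with one block and $Y=C$. Refine the splitting by cutting a block into $A\oplus B$, in one of two ways.
\begin{enumerate}
\item[(1)] If the block contains several eigenspaces, let $A$ be the first. For $y\in Y$, let $A(y)$ be the corresponding eigenspace of $y$.
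\item[(2)] If the block has size at least $4$ and its only eigenvalues are one nonreal pair, let $A$ be its first plane. Let $A(y)$ be spanned by the first basis vector of the block and its image under $y$.
\end{enumerate}
Let $Y'\subset Y$ correspond to the refined splitting. Sorting by the Schubert cell of $A(y)$ divides $Y$ into strata
\[ Y_w=\{v^{-1}yv: y\in Y',\ v\in\Bru_{\acute w}\}\cong Y'\times\Bru_{\acute w}. \]
Here $w$ runs over all shuffles in case (1), and over those whose word begins with $A$ in case (2).

Let $q$ be a product of $\pm1$ and of elements $\omega$ of even blocks of the current splitting. It commutes with every $\alpha_i$ inside a block. Lemma~\ref{lang}, applied to $yq$, gives
\[ \int_{y\in Y_w}\E(yq)\cong\int_{y\in Y'}\E(yq\hat w)[-\ell(w)]. \]
If $w$ is not admissible, $q\hat w$ reverses some $\alpha_i$ inside $A$ or $B$. The integral then vanishes by Lemma~\ref{cancel}, applied to $\varphi_\theta y=\alpha_i(-\theta)y\alpha_i(\theta)$ and the sheaves $\E_j(y\alpha_i(\theta)q\hat w)$. For admissible $w$, the length is even and $q\hat w$ has the required form for the refined splitting. The sum of $\hat wt^{\ell(w)}$ over these $w$ is $P_AP_B/P_{A\oplus B}$ in case (1) and $1+f_B$ in case (2).

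When no further cut is possible, $Y$ is a finite set $\Sigma\subset T$. Let $\Theta$ be the product of the polynomials of all the cuts. By Proposition~\ref{central} and backward induction, \emph{all the strata met in this process have even integrals}, and
\begin{equation}\label{sum}
H^{i}(C;\E)\cong\bigoplus_{y\in\Sigma}\ \bigoplus_{qt^\ell\text{ term of }\Theta}E_{\ell-i}(\zeta(y)q).
\end{equation}

\subsection{Proof of Theorem~\ref{B}}

The product $\Theta$ telescopes. A real eigenspace $A$ contributes $P_A$. For a nonreal eigenspace $A$ with $m$ planes, let $A_j$ consist of its last $j$ planes. Its contribution is
\[ P_A\prod_{j<m}(1+f_{A_j})=\prod_{j\le m}(1-f_{A_j})^{-1}. \]
Thus
\[ \Theta=\prod_{j=1}^r\frac{1-z_jt^{2d_j}}{1-z'_jt^{2d'_j}}, \]
where the $z'_jt^{2d'_j}$ are the monomials in the denominators of these contributions. The Lie algebra of $K_z$ is a sum of unitary and orthogonal algebras, one for each eigenspace. Checking each gives $2\sum d'_j=\dim K_z+r$, and likewise $2\sum d_j=\dim K+r$.

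Let $\Theta^*$ be obtained from $\Theta$ by replacing each term $qt^\ell$ by $q^{-1}t^{\dim C-\ell}$. Multiplying $\Theta^*$ by the series of Proposition~\ref{central} gives $F\Psi$, where
\[ F=\prod_j\frac{1-z_jt^{2d_j}}{1-z_jt^{2d_j-2}},\qquad
\Psi=t^{-\dim K_z-r}\prod_j\frac{z'_jt^{2d'_j}}{1-z'_jt^{2d'_j}}. \]
By \eqref{sum}, the extra homology is free, and its Poincar\'e series $X(t)$ is the sum over $y\in\Sigma$ of the coefficient of $\zeta(y)$ in $F\Psi$.

Expanding the geometric series gives
\[ \Psi=t^{-\dim K_z-r}\sum_{\mathbf m}\prod_{j=1}^r(b_jt^2)^{m_j}. \]
The sum is over vectors of positive integers which are strictly increasing on each eigenspace, of constant parity on each real eigenspace, and even on the odd-dimensional one.

Fix $c\in Z$. We claim that the pairs $(y,\mathbf m)$ with $\zeta(y)=c\prod b_j^{m_j}$ correspond bijectively to the frequency vectors $\mu$ with $c\,h(\mu)\in C$. By \eqref{torus}, such a pair determines a unique $\mu'\in\R^r$ with $\lceil2\mu'_j\rceil=m_j$ and $c\,h(\mu')=y$. Its entries are positive and distinct, and we sort them to get $\mu$. Conversely, given $\mu$, distribute its entries among the eigenspaces, in increasing order on each. Within an eigenspace the numbers $\lceil2\mu'_j\rceil$ are distinct, since $\cos2\pi\mu$ is injective on each interval $(\frac{m-1}2,\frac m2]$. The parity conditions are automatic. Permuting planes is a conjugation in $K$, so the claim follows.

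Hence $X(t)$ is the sum of the coefficients of the elements of $C$ in the formal sum
\[ F\cdot\sum_\mu h(\mu)\,t^{2\sum_j\lceil2\mu_j\rceil-\dim K_z-r}. \]
Let $\varpi_j=(1,\dots,1,0,\dots,0)$ with $j$ ones, except that $\varpi_r=(\frac12,\dots,\frac12)$ for even $N$. Adding $\varpi_j$ to $\mu$ increases the gap $\mu_j-\mu_{j+1}$ by one and preserves the other gaps. It multiplies $h(\mu)$ by $z_j$ and adds $d_j$ to $\sum_i\lceil2\mu_i\rceil$, so it adds $2d_j-2$ to $\ind(\mu)$.

Every frequency vector is uniquely $\mu^0+\sum n_j\varpi_j$, with integers $n_j\ge0$ and all gaps of $\mu^0$ in $(0,1]$. For $\mu^0$ the exponent above equals $\ind(\mu^0)$. Summing over the $n_j$ produces the factor $\prod(1-z_jt^{2d_j})^{-1}$, which $F$ turns into $\prod(1-z_jt^{2d_j-2})^{-1}$. Therefore $X(t)=\sum_{h(\mu)\in C}t^{\ind(\mu)}$. \qed

\section{The spaces $\LL[g]$}\label{s6}

By Lemma~\ref{split}, the extra homology of $\LL[g]$ is
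\begin{equation}\label{extra}
X_j=H^{\dim K-j}\big(K;\E(x,g\cdot x)\big).
\end{equation}
We treat the two alternatives of Theorem~\ref{A} in turn. We are free to conjugate $g$ in $G$.

\subsection{Monodromies without extra topology}\label{s61}

Suppose $M$ has a positive and a negative eigenvalue of odd multiplicity. The sum of their generalized eigenspaces has even dimension $k$, and $M$ has negative determinant on it. We may therefore assume that $M$ is block diagonal, with blocks of sizes $k$ and $N-k$ which have negative determinants and no common eigenvalue. Put
\[ \delta(x)=\det(xe_1,\dots,xe_{N-k},e_1,\dots,e_k),\qquad O=\{x\in K:\delta(x)\ne0\}. \]
The set $O$ is the open stratum of \eqref{schubert}, so $O=K'\Bru_{\grave w}$ for the longest shuffle $w$. The group $U$ acts freely on $O$, with slice $K'\grave w$, and preserves the sign of $\delta$. The action of $g$ reverses this sign.

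\begin{lemma}\label{flexarc}
If $\delta(x)\delta(y)<0$, the inclusion of the locally convex paths from $x$ to $U\cdot y$ in the continuous ones is a weak equivalence.
\end{lemma}

\begin{proof}
Write $U\cdot y=u\Bru_{\grave w}$ with $u\in K'$. By Lemmas~\ref{push} and \ref{basic}(a), it suffices to show that $\zeta(x^{-1}u)\notin Z$.

The lower left $k\times k$ minor has constant sign on $\Bru_{\acute\eta}$. Since $k$ is even, it has the same sign on $Z\Bru_{\acute\eta}=Z\Bru_{\grave\eta}$. The closure of this set contains every element with central label. It also contains $y^{-1}u\in(\Bru_{\grave w})^{-1}$, by Fact~\ref{cells}. But the minors of $x^{-1}u$ and $y^{-1}u$ are $\delta(x)$ and $\delta(y)$, up to a common sign, so their signs are opposite.
\end{proof}

For a nonempty finite set $S\subset\R/\Z$, let $\OO_S\subset\LL[g]$ be the open set of curves which lie in $O$ at the times in $S$. By Fact~\ref{cells}, the sets $\OO_t=\OO_{\{t\}}$ cover $\LL[g]$. The signs of $\delta$ at the times in $S$ divide $\OO_S$ into open and closed \emph{pieces}. Since $g$ reverses the sign, each piece has consecutive times $s<s'$ in $S+\Z$ at which the signs differ.

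\begin{lemma}\label{piece}
The inclusion of such a piece in the corresponding space of paths which are only required to be continuous on $[s,s']+\Z$ is a weak equivalence. In particular, inserting a spiral in $(s,s')$ induces the identity on the homology of the piece.
\end{lemma}

\begin{proof}
Write $\Gamma|_{[s',s+1]}=u\cdot\beta$, where $u\in U$ and $\beta(s')$ lies in the slice. Apply $g^{-1}u^{-1}g$ to $\Gamma|_{[s,s']}$. The result is a path from $g^{-1}\cdot\beta(s+1)$ to $g^{-1}u^{-1}gu\cdot\beta(s')$. The map $u\mapsto g^{-1}u^{-1}gu$ is a linear automorphism of $U$. So the piece consists of an arc $\beta$ together with a locally convex path from $g^{-1}\cdot\beta(s+1)$ to $U\cdot\beta(s')$. Now apply Lemma~\ref{flexarc} and Fact~\ref{micro} over the space of arcs $\beta$.
\end{proof}

\begin{proposition}\label{flexible}
The inclusion $\LL[g]\subset\Omega[g]$ is a homotopy equivalence.
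\end{proposition}

\begin{proof}
\emph{Homology.} A homology class of $\LL[g]$ comes from a finite union $\OO_{t_1}\cup\dots\cup\OO_{t_m}$. Let $\sigma_i$ insert a spiral in the $i$-th gap between these times, changing nothing outside the gap. The maps $\sigma_i$ preserve every piece of every intersection of the $\OO_{t_i}$. By Lemma~\ref{piece}, $\prod_i(1-\sigma_i)$ vanishes on the homology of each piece. By the Mayer--Vietoris spectral sequence it is nilpotent on the homology of the union. On $H_*(\LL[g])$ every $\sigma_i$ equals $\sigma$. So each class is killed by a power of $1-\sigma$. Since $\sigma$ is nilpotent on $X_j$, we get $X_j=0$.

\emph{Fundamental group.} As $\Omega[g]$ is simply connected, it remains to construct a section of the universal cover of $\LL[g]$. Let $\NN_t=\NN_{t+1}$ be the set of curves which are not convex on $[t,t+1]$. By Facts~\ref{known} and \ref{micro}, evaluation at $t$ gives $2$-connected maps $\NN_t\to K$ and $\NN_t\cap\OO_t\to O$. By Lemma~\ref{piece}, so does $\OO_t\to O$. Hence $\NN_t$ is simply connected, and $\NN_t\cap\OO_t\subset\OO_t$ is bijective on $\pi_0$ and $\pi_1$.

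The set $\{(t,\Gamma):\Gamma\in\NN_t\}\cong\R\times\NN_0$ is simply connected. So the map $(t,\Gamma)\mapsto\Gamma$ has a lift $\lambda_t(\Gamma)$ to the universal cover, which is locally constant in $t$. Testing on a curve which belongs to every $\NN_t$ shows that $\lambda_{t+1}=\lambda_t$. Each $\lambda_t$ extends uniquely from $\NN_t\cap\OO_t$ to a section over $\OO_t$.

Let $t<t'<t+1$ and $\Gamma\in\OO_t\cap\OO_{t'}$. By periodicity we may assume that the signs at $t$ and $t'$ differ. By Lemma~\ref{piece}, $\Gamma$ can be joined in $\OO_t\cap\OO_{t'}$ to a curve which is not convex on $[t,t']$. That curve lies in $\NN_\tau$ for all $\tau\in[t'-1,t]$. So $\lambda_t$ and $\lambda_{t'}$ agree there, and hence at $\Gamma$. The sections therefore glue.
\end{proof}

\subsection{Monodromies with extra homology}\label{s62}

Now suppose that the condition of Theorem~\ref{A} fails. We will move $g$ close to an element $s\in T$ and show that some of the classes of Section~\ref{s5} survive the perturbation.

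We may assume that every negative eigenvalue of $M$ has even multiplicity, and that either
\begin{center}
(I) $M$ has a positive eigenvalue,\qquad or\qquad (II) $M$ has no real eigenvalue.
\end{center}
Indeed, otherwise $N$ is even and $-M$ is of type (I). Multiplying $g$ by an element of $Z$ only multiplies the monodromies and labels below by that element.

Take $M$ in real Jordan form, with the nonreal eigenvalues first, then the negative ones, then the positive ones. Group the nonreal eigenvalues by argument, with a largest group last. After changing signs of basis vectors, the $2\times2$ diagonal blocks for nonreal and for negative eigenvalues are, respectively,
\[ \rho\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},\ -\pi<\theta<0,\qquad\quad
-\rho\begin{pmatrix}1&\nu\\0&1\end{pmatrix},\ \nu\ge0, \]
with $\rho>0$. We use the sign of the last vector to keep the basis positive. Thus in case (II) the last angle may lie in $(0,\pi)$.

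\begin{lemma}\label{deform}
Let $0<\tau\le1$, and rescale $M$ on each generalized eigenspace so that the modulus $\rho$ becomes $\rho^\tau$. For the resulting path $g_\tau$, with $g_1=g$, the groups $X_j$ do not depend on $\tau$.
\end{lemma}

\begin{proof}
Use \eqref{schubert} with the generalized eigenspaces as blocks. By Lemma~\ref{lang}(i), the stratum of $w$ contributes $\int_{u\in K'}\E(u,g_\tau\cdot u\hat w)[-\ell(w)]$. The frame $g_\tau\cdot u\hat w$ does not depend on $\tau$. So $\int_x\E(x,g_\tau\cdot x)$ is an iterated extension of constant complexes on $(0,1]$, and its cohomology sheaves are constant.
\end{proof}

Conjugation by positive diagonal matrices makes the nilpotent part as small as we wish. Hence, without changing the $X_j$, we can bring $g$ arbitrarily close to a fixed $s\in T$. It then lies in the set $\mathcal B$ of those $y$ near $s$ which are block upper triangular with diagonal blocks of the following kinds:
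\begin{itemize}
\item on the nonreal planes, positive multiples of the blocks of $s$;
\item on the negative planes, matrices $-A_i$, where the lower left entry of $A_i$ is nonpositive;
\item elsewhere, positive scalars.
\end{itemize}

We choose a \emph{window} of consecutive coordinates, renumbered from $1$, together with a permutation $w$ and a torus $T'\subset T$.
\begin{itemize}
\item In case (I), suppose there are $m>0$ negative planes. The window consists of these planes and the next coordinate, $w=a_{2m}\cdots a_1$, and $T'$ rotates the negative planes.
\item In case (II), suppose the last angle is positive. The window consists of the last two planes, $w=a_2a_3$, and $T'$ rotates the last plane.
\item In the remaining cases $w$ and $T'$ are trivial.
\end{itemize}
By \eqref{torus} and \eqref{hats}, the label $c=\zeta(s\hat w)$ is central in every case. Put $D^\circ=T'\Bru_{\acute w}$ and let $D$ be its closure. These sets are unions of Bruhat cells. The entries of $y\in\mathcal B$ which link the window to other coordinates do not affect $y\cdot x$ for $x\in D$, so we may ignore them when working on $D$. Write $H_c^*(S)_y$ for the cohomology of $\int_{x\in S}\E(x,y\cdot x)$.

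Call $y\in\mathcal B$ \emph{good} if the eigenvalues of the $A_i$ are nonreal and pairwise distinct. Since $\nu\ge0$, the element $g$ is a limit of good elements.

\begin{lemma}\label{ball}
If $y$ is good, then $H_c^*(D^\circ)_y\to H_c^*(D)_y$ is injective.
\end{lemma}

\begin{proof}
Assume $w$ is not trivial. We may suppose that, on the window, $y$ is block diagonal with conformal blocks. In case (I) this is achieved by conjugating with an element of $\Up$, which preserves $D$ and $D^\circ$. In case (II) all frames in $D$ fix the first vector of the window, so the off-diagonal block can be dropped as in the proof of Lemma~\ref{lang}(ii). Now $y$ commutes with $T'$, and our complex is pulled back from $T'\backslash D$.

In case (I), $D=D_m\cdots D_1$, where $D_i$ is the closure of $\alpha_{2i-1}(\R)\Bru_{\acute a_{2i}\acute a_{2i-1}}$. The set $D_i$ lies in the group $\Spin_3$ of the coordinates $2i-1,2i,2i+1$. This group meets $\Spin_{2i-1}$ only in $\pm1$, so the factors of an element of $D$ are unique up to sign. Taking the last row identifies $\alpha_{2i-1}(\R)\backslash D_i$ with a closed hemisphere. Hence $T'\backslash D$ is a product of $m$ closed discs, and its interior is $T'\backslash D^\circ$. Its cells are homeomorphic images of cells $q\Bru_{\acute v}$, with $q\in\Quat$ and
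\[ v=v_m\cdots v_1,\qquad v_i\in\{1,\ a_{2i},\ a_{2i}a_{2i-1}\}. \]
In case (II), $T'\backslash D$ is similarly one disc, and $v\in\{1,a_2,a_2a_3\}$. In both cases the bundle $D\to T'\backslash D$ is trivial. By the K\"unneth formula it suffices to prove injectivity on the quotient.

By Lemma~\ref{lang}, with the planes as blocks, a cell contributes $\E(q^{-1}yq\cdot\hat v)[-\ell(v)]$. If $\ell(v)$ is odd, $\hat v$ has determinant $-1$ on one of the planes. In case (I) take the $i$-th plane, for the least $i$ with $v_i=a_{2i}$; in case (II) take the last plane. Since $q^{-1}yq\cdot1\in T$, the label also has determinant $-1$ on that plane. It is not central, so the contribution vanishes. All cells therefore have even integrals, and injectivity follows.
\end{proof}

\begin{proposition}\label{rigid}
For all $j$, we have $\rk X_{j+\dim K-\ell(w)}\ge\rk E_j(c)$.
\end{proposition}

\begin{proof}
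Fix an even $j$ and put $i=\ell(w)-j$. By Lemma~\ref{lang}, the groups $H_c^i(\Bru_{\acute w})_y$ are the stalks of the sheaf $\E_j(y\cdot\hat w)$ on $\mathcal B$. Its stalk at $s$ is $E_j(c)$.

Decompose the conjugacy class $C$ of $s$ as in Subsection~\ref{s51}. If $w$ is not trivial, order the cuts so that the last one separates the two real eigenspaces in case (I), and the last two planes in case (II). Then $w$ is a shuffle for this cut. The map $x\mapsto x^{-1}sx$ sends $D^\circ$ into the stratum $Y_w$, sends $\Bru_{\acute w}$ homeomorphically onto a component of $Y_w$, and sends $D\setminus D^\circ$ into strata of shorter shuffles. If $w$ is trivial, take $Y_w=\Sigma$.

A compactly supported class on $Y_w$ extends by zero to the union of $Y_w$ with these shorter strata. It then extends to $C$, because all strata have even integrals. Pulling back, we obtain for each $e\in E_j(c)$ classes
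\[ \xi(e)\in H_c^i(K)_s,\qquad\xi^\circ(e)\in H_c^i(D^\circ)_s \]
which have the same image in $H_c^i(D)_s$, and such that $\xi^\circ(e)$ restricts to $e$ on $\Bru_{\acute w}$. Since $E_j(c)$ is free of finite rank, we can choose them linearly in $e$. They extend to sections over a common neighborhood of $s$ in $\mathcal B$, on which their images in $H_c^i(D)_y$ still agree.

For $y\in\mathcal B$ we have $y\cdot\hat w=s\hat w\prod_k\alpha_{2k-1}(-\varepsilon_k)$, where the product is over the negative planes and the $\varepsilon_k\ge0$ are small. Apply Lemma~\ref{basic}(b) to one factor at a time. It shows that a local section of $\E_j$ which is nonzero at $s\hat w$ is nonzero at $y\cdot\hat w$. So, after shrinking the neighborhood, $\xi^\circ(e)$ vanishes nowhere on it when $e\ne0$. By Lemma~\ref{ball}, $\xi(e)$ is nonzero at every good point of it.

Bring $g$ into this neighborhood. If $\xi(e)$ vanished at $g$, it would vanish near $g$, hence at some good point. Thus $E_j(c)$ injects into $H_c^i(K)_g=X_{\dim K-i}$.
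\end{proof}

\subsection{Proof of Theorem~\ref{A}}

If the condition on the eigenvalues holds, apply Proposition~\ref{flexible}. Suppose it fails. The splitting of the homology is Lemma~\ref{split}.

The $z_j$ generate the finite group $Z$. So by Proposition~\ref{central}, for each $c\in Z$ the sum $\sum_{j\le m}\rk E_j(c)$ has order $m^r$. Proposition~\ref{rigid} gives the lower bound. In particular the inclusion is not a homotopy equivalence.

For the upper bound, partition $K$ according to the Bruhat cell of $x^{-1}(g\cdot x)$. This partition is semialgebraic, so some finite triangulation refines it. All the sheaves $\E_j(x,g\cdot x)$ are constant on its open simplices. By \eqref{extra}, $\rk X_j$ is at most the number of simplices times
\[ \sum_{c\in Z}\ \sum_{j-\dim K\le i\le j}\rk E_i(c). \]
Summing over $j\le m$ completes the proof. \qed

\begin{thebibliography}{AGS}
\bibitem[AGS]{AGS} E. Alves, V. Goulart and N. C. Saldanha, \emph{Homotopy type of spaces of locally convex curves in the sphere $\Sp^3$}, arXiv:2205.10928.
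\bibitem[AS]{AS} E. Alves and N. C. Saldanha, \emph{Results on the homotopy type of the spaces of locally convex curves on $\Sp^3$}, arXiv:1703.02581.
\bibitem[Ani]{Ani} S. S. Anisov, \emph{Convex curves in $\mathbb{RP}^n$}, Proc. Steklov Inst. Math. 221 (1998).
\bibitem[GS1]{GS1} V. Goulart and N. C. Saldanha, \emph{Locally convex curves and the Bruhat stratification of the spin group}, Israel J. Math. 242 (2021).
\bibitem[GS2]{GS2} V. Goulart and N. C. Saldanha, \emph{Stratification of spaces of locally convex curves by itineraries}, arXiv:1907.01659.
\bibitem[GS3]{GS3} V. Goulart and N. C. Saldanha, \emph{A CW complex homotopy equivalent to spaces of locally convex curves}, arXiv:2112.14539.
\bibitem[KO]{KO} B. A. Khesin and V. Yu. Ovsienko, \emph{Symplectic leaves of the Gelfand--Dickey brackets and homotopy classes of nondegenerate curves}, Funct. Anal. Appl. 24 (1990).
\bibitem[KS]{KS} B. A. Khesin and B. Z. Shapiro, \emph{Homotopy classification of nondegenerate quasiperiodic curves on the $2$-sphere}, Publ. Inst. Math. (Beograd) 66(80) (1999), 127--156.
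\bibitem[Lit]{Lit} J. A. Little, \emph{Nondegenerate homotopies of curves on the unit $2$-sphere}, J. Differential Geom. 4 (1970), 339--348.
\bibitem[Lus]{Lus} G. Lusztig, \emph{Character sheaves I}, Adv. Math. 56 (1985).
\bibitem[MS]{MS} J. Mostovoy and R. Sadykov, \emph{The space of non-degenerate closed curves in a Riemannian manifold}, arXiv:1209.4109.
\bibitem[Rap]{Rap} G. Raptis, \emph{On Serre microfibrations and a lemma of M. Weiss}, Glasgow Math. J. 59 (2017).
\bibitem[Sal]{Sal} N. C. Saldanha, \emph{The homotopy type of spaces of locally convex curves in the sphere}, Geom. Topol. 19 (2015); arXiv:1207.4221.
\bibitem[SS]{SS} N. C. Saldanha and B. Z. Shapiro, \emph{Spaces of locally convex curves in $\Sp^n$ and combinatorics of the group $B_{n+1}^+$}, J. Singul. 4 (2012), 1--22.
\bibitem[Sha]{Sha} M. Z. Shapiro, \emph{Topology of the space of nondegenerate curves}, Russian Acad. Sci. Izv. Math. 43 (1994), 291--310.
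\bibitem[Vol]{Vol} M. Volpe, \emph{The six operations in topology}, arXiv:2110.10212.
\end{thebibliography}

\end{document}
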